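\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\rtww}{rtww}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}

\title{Linear minors and matrix multiplication over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Giocanti, Ossona de Mendez, and Thomass\'e [STACS '23] proved that a matrix class over a finite field has bounded twin-width exactly when it excludes a linear minor, that this property is preserved by products, and that these products can be computed in time $O(n^2\log n)$. They asked for a structural decomposition and an almost quadratic algorithm over $\mathbb Q$, for matrices of bounded grid rank.

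We give both over every field, with bounds independent of the field. A class excludes a linear minor if and only if its matrices have contraction sequences of bounded width, where width is measured by ranks. The product of two matrices of grid rank less than $k$ has grid rank $2^{O(k)}$. An $n\times n$ matrix of grid rank less than $k$ has a linear circuit of size $2^{O(k)}n$, and can be multiplied by \emph{any} $n\times n$ matrix in deterministic time $2^{O(k)}n^2$. The exponential dependence on $k$ is necessary for the grid rank of the product and, over infinite fields, for the circuit size.

We then dispense with the order of the rows and columns. Suppose that, on any $t$ columns, the rows lie in $O(t)$ subspaces of bounded dimension, and that the same holds for the transpose. We find a circuit of size $O(n)$ in expected time $O(n^2)$. This covers all matrices of bounded grid rank with their rows and columns shuffled, as well as the $0,1$-matrices of linear neighborhood complexity recently treated by Bonnet et al.
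\end{abstract}

\section{Introduction}

Twin-width~\cite{tww1} is particularly well understood for ordered matrices over a finite alphabet. There it is bounded exactly when the \emph{grid rank} is bounded~\cite{tww4}. The grid rank $\gr(M)$ is the largest $k$ such that the rows and the columns of $M$ can each be cut into $k$ intervals, with all $k^2$ resulting cells of rank at least $k$.

Bonnet, Giocanti, Ossona de Mendez, and Thomass\'e~\cite{tww5} added a characterization by excluded minors. A \emph{linear minor} is obtained by repeatedly replacing two consecutive rows, or columns, with a linear combination of the two. They showed that, over a finite field $\F_q$, a matrix class has bounded twin-width if and only if it excludes a linear minor. They also showed that the product of two $n\times n$ matrices of twin-width at most $d$ has twin-width bounded in terms of $d$ and $q$, and can be computed in time $O_{d,q}(n^2\log n)$.

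Their proofs use first-order logic with modular counting, and rely on the field being finite. Grid rank and linear minors, however, make sense over any field. It is conjectured in~\cite[Section~1]{tww5} that rational matrices of bounded grid rank can be multiplied in almost quadratic time, and the lack of a structural decomposition is named as the obstacle.

We first supply the decomposition. The \emph{rank twin-width} of a matrix is the least $d$ for which consecutive rows and columns can be fused, one pair of parts at a time, so that each part always has rank at most $d$ outside $d$ parts of the other kind (see Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:equiv}
For a matrix class $\mathcal M$ over any field, the following are equivalent.
\begin{enumerate}
\item[$(i)$] $\mathcal M$ excludes a linear minor;
\item[$(ii)$] $\mathcal M$ has bounded grid rank;
\item[$(iii)$] $\mathcal M$ has bounded rank twin-width.
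\end{enumerate}
Moreover, a matrix that excludes some $k\times k$ linear minor has rank twin-width $2^{O(k)}$.
\end{theorem}

The equivalence of $(i)$ and $(ii)$ is stated without proof in~\cite{tww5}; the new item is $(iii)$. Over a finite field, Theorem~\ref{thm:equiv} and~\cite{tww4} give back the characterization of~\cite{tww5}.

Our bounds are expressed with the Marcus--Tardos constant $\mt(k)$, which is $2^{\Theta(k)}$. Throughout, $k\ge2$, the field is arbitrary, and a field operation takes unit time.

\begin{theorem}\label{thm:product}
If $A$ and $B$ are conformal matrices of grid rank less than $k$, then
\[\gr(AB)\le 2\mt(k)^2+32k^3\mt(k)=2^{O(k)}.\]
\end{theorem}

The next result proves the conjecture. It needs no logarithmic factor, and only one of the two matrices has to be structured.

\begin{theorem}\label{thm:ordered}
There is a deterministic algorithm that, given $k$ and an $n\times n$ matrix $A$ of grid rank less than $k$, outputs in time $O(k^3\mt(k)\,n^2)$ a linear circuit for $A$ of size $O(k^3\mt(k)\,n)$. Hence $AB$ can be computed in time $O(k^3\mt(k)\,n^2)$ for every $n\times n$ matrix $B$.
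\end{theorem}

The first bound is optimal up to the constant in the exponent, and the circuit size is optimal up to a factor $O(k^3)$.

\begin{theorem}\label{thm:lower}
Over every field, there are matrices of grid rank less than $k$ whose product has grid rank $2^{\Omega(k)}$. Over every infinite field, and for every $\lambda<\mt(k)$, there is a square matrix of grid rank less than $k$, of some order $n$, with no linear circuit of size at most $\lambda n$.
\end{theorem}

Theorem~\ref{thm:ordered} still needs the rows and columns in a good order, and no efficient way of finding one is known, even for $0,1$-matrices. Our last and most involved result removes this hypothesis. A matrix has \emph{flat complexity} at most $d$ if, for every non-empty set $T$ of columns, its rows restricted to $T$ can be partitioned into at most $d|T|$ sets of rank at most $d$, and the same holds for its transpose. This property ignores the order. It is implied by bounded grid rank (Lemma~\ref{lem:flat}).

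\begin{theorem}\label{thm:unordered}
For every $d$, there is a Las Vegas algorithm that, given an $n\times n$ matrix $A$ of flat complexity at most $d$, outputs in expected time $O_d(n^2)$ a linear circuit for $A$ of size $O_d(n)$. Hence $AB$ can be computed in expected time $O_d(n^2)$ for every $n\times n$ matrix $B$. This applies in particular to the matrices that have bounded grid rank after some unknown permutation of their rows and columns.
\end{theorem}

These algorithms also give almost optimal bit complexity.

\begin{corollary}\label{cor:bits}
Let $A,B$ be $n\times n$ matrices of $b$-bit integers. If $A$ has bounded grid rank over $\mathbb Q$, then $AB$ can be computed with $n^2b\log^{O(1)}(nb)$ bit operations. The same holds in expectation if $A$ has bounded flat complexity over $\mathbb Q$.
\end{corollary}

\medskip
For $0,1$-matrices, the algorithm of~\cite{tww5} has been improved several times. Almost quadratic algorithms that need no order were given by Bonnet, Geniet, Kim, and Moon~\cite{BGKM}, Kozma, Lee, and Opler~\cite{KLO}, and Cardinal, McCarty, and Yuditsky~\cite{CMY}; see also~\cite{ABM}. For ordered binary matrices with no $k$-mixed minor, \cite{KLO} achieves time $2^{O(k)}n^2$. These matrices have grid rank less than $k$.

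The most general quadratic algorithm that we know of is due to Bonnet, Duron, Pilipczuk, Soko{\l}owski, and Toru\'nczyk~\cite{BDPST}. It is deterministic, and handles adjacency matrices of \emph{linear neighborhood complexity}, that is, with $O(t)$ distinct rows on any $t$ columns. Such matrices have bounded flat complexity. All these algorithms exploit rows that are equal on many columns. Over an infinite field, even a matrix of rank one can have pairwise distinct entries, so they do not apply.

Theorem~\ref{thm:unordered} thus extends the running time of~\cite{BDPST} to arbitrary entries, but it uses randomness. We leave its derandomization open, and we do not optimize its dependence on $d$.

Low-rank blocks are classically exploited by hierarchical matrices~\cite{Hackbusch}, and by their variants with nested bases of selected rows~\cite{MR}. The circuit of Theorem~\ref{thm:ordered} is of this kind. The point is that excluding a linear minor is enough to force such a structure.

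\section{Preliminaries}\label{sec:prelim}

We write $R$ and $C$ for the ordered sets of rows and columns of a matrix $M$, and $M[X,Y]$ for its submatrix on rows $X$ and columns $Y$. A \emph{matrix class} is a set of matrices over a field $\F$ that is closed under submatrices.

\subsection{Divisions and linear minors}

A \emph{division} of $M$ consists of a partition of $R$ into intervals $R_i$ and a partition of $C$ into intervals $C_j$. These are its \emph{row parts} and \emph{column parts}, and the matrices $M[R_i,C_j]$ are its \emph{cells}. A \emph{$k$-division} has $k$ parts of each kind. It is a \emph{$k$-grid minor} if no cell is zero, and a \emph{rank-$k$ division} if every cell has rank at least $k$. Thus $\gr(M)<k$ if and only if $M$ has no rank-$k$ division. Taking a submatrix does not increase the grid rank.

(In~\cite{tww4}, distinct rows or columns are counted in place of rank. Over a fixed finite field, the two versions of grid rank are bounded on the same classes.)

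Let $\mt(k)$ be the least real number such that every $m\times n$ matrix with no $k$-grid minor has at most $\mt(k)\max(m,n)$ non-zero entries. Note that $\mt(k)\ge1$, and that padding a matrix with zeros creates no grid minor.

\begin{theorem}[\cite{MT,Fox,CK}]\label{thm:mt}
The constant $\mt(k)$ is finite, and at most $\frac83(k+1)^22^{4k}$.
\end{theorem}

We use the following equivalent definition of linear minors~\cite{tww5}. A matrix $N$ is a linear minor of $M$ if there are a division of $M$ and vectors $u_i\in\F^{R_i}$, $v_j\in\F^{C_j}$ with $N[i,j]=u_i^{\top}M[R_i,C_j]v_j$ for all $i,j$.

\subsection{Rank twin-width}

Adapting the terminology of~\cite{tww4,tww5}, we call a row part $P$ \emph{$d$-poor} if $\rk M[P,C\setminus Y]\le d$ for some union $Y$ of at most $d$ column parts. The definition for column parts is symmetric.

A \emph{fusion} merges two consecutive row parts or two consecutive column parts. The \emph{rank twin-width} $\rtww(M)$ is the least $d\ge1$ such that some sequence of fusions leads from the division into singletons to the division with one cell, with all parts $d$-poor at all times.

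\subsection{Linear circuits}

A \emph{linear circuit} is an acyclic digraph whose arcs, or \emph{wires}, are labeled by scalars. It has designated sources as inputs and designated sinks as outputs. Every node other than an input computes the weighted sum of its in-neighbors. It is a circuit \emph{for $M$} if it computes $v\mapsto Mv$, and its \emph{size} is its number of wires.

Reversing the wires gives a circuit for $M^{\top}$. A matrix with $t$ non-zero entries has a circuit of size $t$, and an $a\times b$ matrix of rank $k$ has one of size $k(a+b)$. Running a circuit for $A$ on each column of $B$ computes $AB$.

Our algorithms work on a RAM where arithmetic and zero tests in $\F$ take unit time, as does drawing a random index.

\subsection{Organization}

Section~\ref{sec:mt} proves a Marcus--Tardos theorem for ranks. We derive Theorem~\ref{thm:equiv} from it in Section~\ref{sec:equiv}, and Theorems~\ref{thm:product} and~\ref{thm:ordered} in Section~\ref{sec:product}. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:unordered} proves Theorem~\ref{thm:unordered} and Corollary~\ref{cor:bits}.

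\section{A Marcus--Tardos theorem for ranks}\label{sec:mt}

In the rest of the paper we set
\[\mu=\mt(k)\qquad\text{and}\qquad\alpha=8k^3\mu.\]
A cell is \emph{red} if its rank exceeds $k$. For a row part $P$, let $Y(P)$ be the union of the column parts that form a non-red cell with $P$. The \emph{residual rank} of $P$ is $\rho(P)=\rk M[P,Y(P)]$. Residual ranks of column parts are defined symmetrically.

Each non-red cell has small rank, but their column spaces could a priori be unrelated. We show that together they have bounded rank, on average over the row parts. We start with the case of few row parts.

\begin{lemma}\label{lem:strips}
Let $\gr(M)<k$, and let $P_1,\dots,P_s$ be a partition of $R$ into $s\le k$ intervals. Then $\sum_i\rk M[P_i,C]\le(k-1)\rk M+k^2$.
\end{lemma}

\begin{proof}
This is clear if $s<k$, so let $s=k$. Take a column basis $W$ of $M$, and for each $i$ a column basis $W_i\subseteq W$ of $M[P_i,C]$. Suppose that $k^2$ columns belong to every $W_i$. Cutting them into $k$ consecutive groups of $k$ yields a rank-$k$ division of a submatrix of $M$, a contradiction. Hence $\sum_i|W_i|\le(k-1)|W|+k^2$.
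\end{proof}

\begin{theorem}\label{thm:density}
Let $\gr(M)<k$, and let $\cD$ be a division of $M$ with at most $m$ row parts and at most $m$ column parts. Then
\begin{enumerate}
\item[$(a)$] at most $\mu m$ cells have rank at least $k$, and
\item[$(b)$] the residual ranks of the row parts sum to at most $\alpha m$, and so do those of the column parts.
\end{enumerate}
\end{theorem}

\begin{proof}
The $0,1$-matrix recording the cells of rank at least $k$ has no $k$-grid minor. This proves $(a)$.

We prove $(b)$ for row parts, by induction on $m$. If $m<2k^2$, the sum is at most $km^2\le\alpha m$. Otherwise, merge the row parts into groups of $k$ consecutive ones, the last group being possibly smaller, and do the same with the column parts. The resulting division $\cD'$ has at most $m'=\lceil m/k\rceil<m$ parts of each kind.

Let $P'$ be a row part of $\cD'$ with $e(P')$ red cells, and let $P\subseteq P'$ be a row part of $\cD$. The set $Y(P)\setminus Y(P')$ consists of at most $k\,e(P')$ column parts of $\cD$. Each of them forms a cell of rank at most $k$ with $P$. Therefore
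\[\rho(P)\le\rk M[P,Y(P')]+k^2e(P').\]
Applying Lemma~\ref{lem:strips} to $M[P',Y(P')]$, we get
\[\sum_{P\subseteq P'}\rho(P)\le(k-1)\rho(P')+k^2+k^3e(P').\]
We sum over $P'$, using the induction hypothesis and $(a)$ for $\cD'$:
\[\sum_P\rho(P)\le(k-1)\alpha m'+2k^3\mu m'.\]
Since $m\ge2k^2$, we have $(k-1)m'\le m-m/(2k)$ and $m'\le2m/k$. The right-hand side is thus at most $\alpha m-\alpha m/(2k)+4k^2\mu m=\alpha m$.
\end{proof}

\section{Equivalence of linear-minor freeness and bounded rank twin-width}\label{sec:equiv}

\begin{lemma}\label{lem:minor}
If $N$ is a linear minor of $M$, then $\gr(N)\le\gr(M)$. If $\gr(M)\ge2k$, then every $k\times k$ matrix is a linear minor of $M$.
\end{lemma}

\begin{proof}
A division of $N$ induces a division of $M$. Each cell of the former has the form $UXV$, where $X$ is the corresponding cell of the latter. The first statement follows.

For the second, take a $k$-division of $M$ whose cells have rank at least $2k$. We choose $v_1,\dots,v_k$ in turn so that, for every $i$, the vectors $M[R_i,C_j]v_j$ with $1\le j\le k$ are linearly independent. The vector $v_j$ has to avoid $k$ subspaces, each of codimension more than $k$. This is possible over an infinite field, and also over $\F_q$ since $kq^{-k}<1$. By independence, for each $i$ there is a vector $u_i$ giving any prescribed values to the $k$ scalars $u_i^{\top}M[R_i,C_j]v_j$.
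\end{proof}

The next proof follows the greedy scheme of~\cite{tww4}. Theorem~\ref{thm:density} replaces the counting of distinct vectors done there.

\begin{lemma}\label{lem:rtww}
Every matrix satisfies $\gr(M)\le2\rtww(M)$. If $\gr(M)<k$, then $\rtww(M)\le27k^3\mu$.
\end{lemma}

\begin{proof}
Let $d=\rtww(M)$, and suppose that $M$ has a rank-$K$ division $((R_i),(C_j))$ with $K>2d$. In a sequence witnessing $\rtww(M)=d$, consider the first time that a row part contains some $R_i$ or a column part contains some $C_j$. This is not the initial time, as $K\ge2$. Say that the last fusion created a row part $P\supseteq R_i$. No column part contains a set $C_j$, so each meets at most two of them. Hence deleting $d$ column parts leaves some $C_j$ intact. Since $\rk M[R_i,C_j]>d$, the part $P$ is not $d$-poor, a contradiction.

Now let $\gr(M)<k$ and $d=\lfloor27k^3\mu\rfloor$. Singletons are $d$-poor, and a fusion keeps all the other parts $d$-poor. It therefore suffices to show that every division with more than one cell allows a fusion that creates a $d$-poor part.

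By symmetry, assume that there are $m\ge2$ row parts and at most $m$ column parts. Fuse the row parts in $\lfloor m/2\rfloor\ge m/3$ disjoint consecutive pairs. By Theorem~\ref{thm:density}, for one of these pairs, the number of red cells plus the residual rank is at most $3(\mu+\alpha)\le27k^3\mu$. Fusing only this pair creates a $d$-poor part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Lemma~\ref{lem:rtww} gives $(ii)\Leftrightarrow(iii)$. The $k^2\times k^2$ matrix whose $k\times k$ blocks are all identity matrices has grid rank at least $k$. So Lemma~\ref{lem:minor} gives $(ii)\Rightarrow(i)$. Finally, an excluded linear minor can be padded to an excluded $k\times k$ one. A matrix excluding it has grid rank less than $2k$, and hence rank twin-width at most $27(2k)^3\mt(2k)=2^{O(k)}$.
\end{proof}

\section{Products of bounded grid rank matrices over any field}\label{sec:product}

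To bound the grid rank of a product, we divide the common index set in a way that suits both factors.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $((R_i),(C_j))$ be a rank-$K$ division of $AB$. Call an interval $I$ of the common index set \emph{$A$-saturated} if more than $\mu$ of the matrices $A[R_i,I]$ have rank at least $k$. Call it \emph{$B$-saturated} if more than $\mu$ of the matrices $B[I,C_j]$ do.

Scan the common index set from left to right, and close the current interval as soon as it is saturated in either sense. By Theorem~\ref{thm:density}$(a)$, fewer than $K$ of the resulting intervals are $A$-saturated, and fewer than $K$ are $B$-saturated. We thus obtain divisions of $A$ and $B$ with at most $2K$ parts of each kind.

Removing the last index of an interval $I$ leaves it unsaturated, and lowers each rank by at most one. Hence $I$ has at most $\mu$ red cells in $A$, and at most $\mu$ in $B$. So there are at most $2K\mu^2$ pairs $(i,j)$ such that $A[R_i,I]$ and $B[I,C_j]$ are both red for some $I$. For any other pair, write
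\[(AB)[R_i,C_j]=\sum_IA[R_i,I]\,B[I,C_j].\]
The terms where $A[R_i,I]$ is not red sum to a matrix of rank at most $\rho(R_i)$, the residual rank in $A$. In the remaining terms $B[I,C_j]$ is not red, so they sum to a matrix of rank at most $\rho(C_j)$, the residual rank in $B$. Thus $K\le\rho(R_i)+\rho(C_j)$.

Summing over these pairs and using Theorem~\ref{thm:density}$(b)$ gives $K(K^2-2K\mu^2)\le4\alpha K^2$, that is, $K\le2\mu^2+4\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $M$ be an $m\times n$ matrix with $\gr(M)<k$. Up to transposition, $n\le m$. We reduce $M$ to a submatrix with at most $m/2$ rows, using $O(\alpha m)$ wires and time $O(\alpha m^2)$. Since $m+n$ then shrinks by a constant factor, the theorem follows by recursion.

\smallskip\noindent\textbf{Algorithm.}
Let $\cD_h$ be the division into intervals of length $h$, the last ones being possibly shorter. For $h<m$, it has at most $2m/h$ parts of each kind. Try $h=1,2,4,\dots$ until either $h\ge m$, or the residual ranks of the row parts of $\cD_h$ sum to at most $m/2$. By Theorem~\ref{thm:density}$(b)$, this stops with $h<8\alpha$. If $h\ge m$, output the trivial circuit, of size at most $hm$.

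Otherwise, let $E$ agree with $M$ on the red cells of $\cD_h$ and be zero elsewhere. In $M-E$, each row part $P$ has rank $\rho(P)$. Choose a row basis in each part, and let $W$ be the union of these bases. Then $|W|\le m/2$ and
\[M=U\bigl(M[W,C]-E[W,C]\bigr)+E,\]
where $U$ has at most $\sum_Ph\rho(P)\le hm/2$ non-zero entries. It remains to give a circuit for $E$, which also computes $E[W,C]$.

Every cell containing a red cell is red, and no cell of $\cD_1$ is red. Hence the red cells of $\cD_h$ are partitioned by the non-red cells of $\cD_s$ that lie in a red cell of $\cD_{2s}$, for $s=1,2,\dots,h/2$. By Theorem~\ref{thm:density}$(a)$, there are at most $4\mu m/s$ such cells for each $s$. Each has a circuit of size $2ks$. As $\log h=O(k)$, this gives a circuit for $E$ of size $O(k^2\mu m)$.

\smallskip\noindent\textbf{Running time.}
Gaussian elimination, stopped after $k+1$ pivots, recognizes the red cells of $\cD_s$ and factors the others in time $O(km^2)$. The row bases and their coefficients take time $O(sm^2)$. Summing over $s=1,2,\dots,h$ gives $O(\alpha m^2)$.
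\end{proof}

\section{Lower bounds}\label{sec:lower}

We use the random dyadic construction of Fox~\cite{Fox}. The arXiv version of that paper yields $\mt(k)=2^{\Omega(\sqrt k)}$, and the stronger bound of Fox reported in~\cite{CK} amounts to $\mt(k)=2^{\Omega(k)}$. We include a proof because we need the matrix to be dense.

\begin{lemma}\label{lem:fox}
For every large $k$, there is an $N\times N$ $0,1$-matrix $G$ with $N=2^{\Omega(k)}$, with at least $N^{1.9}$ non-zero entries, and with no $k$-grid minor.
\end{lemma}

\begin{proof}
Let $s=\lfloor k/100\rfloor$ and $N=2^{s-1}$. The dyadic intervals of $\{1,\dots,N\}$ form a binary tree, and each index lies in $s$ of them. Kill each ordered pair $(I,J)$ of dyadic intervals independently with probability $4/k$. Set $G[x,y]=1$ if no killed pair satisfies $(x,y)\in I\times J$. The expected density of $G$ is $(1-4/k)^{s^2}\ge e^{-s/20}$.

Suppose that $G$ has a $k$-grid minor. Map each part to the smallest dyadic interval containing it. Disjoint intervals have distinct images, since an interval with at least two elements contains the two middle elements of its image. With their ancestors, the images of the row parts form a subtree that contains the root and has at least $k$ nodes. So do the images of the column parts. No pair taken from these two subtrees is killed, because every cell is non-zero.

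We can prune both subtrees to exactly $k$ nodes, and there are at most $4^k$ such subtrees. Hence a $k$-grid minor exists with probability at most $16^k(1-4/k)^{k^2}\le3^{-k}$. Some outcome therefore has no $k$-grid minor and density at least $e^{-s/20}-3^{-k}\ge N^{-0.1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $G$ as in Lemma~\ref{lem:fox}, and let $K=\lfloor N^{1/6}\rfloor$. We show that \emph{every} $K\times K$ matrix $Z$ is a product of two matrices with no $k$-grid minor. This proves the first statement, as $Z$ can have grid rank at least $\lfloor\sqrt K\rfloor$.

We use dependent random choice~\cite{AKS}. Pick three columns independently at random, and let $X$ be the set of rows having a 1 in all three. By convexity, $\E|X|\ge N^{0.7}$. Call a pair of rows, possibly equal, \emph{bad} if fewer than $N^{1/3}$ columns have a 1 in both. The expected number of bad pairs in $X$ is at most $N^2(N^{-2/3})^3=1$. Deleting a row from each bad pair, we find rows $x_1<\dots<x_K$ with no bad pair.

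As $K^2\le N^{1/3}$, we can greedily choose distinct columns $y_{ij}$, for $1\le i,j\le K$, with $G[x_i,y_{ij}]=G[x_j,y_{ij}]=1$. Set $A[i,y_{ij}]=1$ and $B[y_{ij},j]=Z[i,j]$, all other entries being zero. Then $AB=Z$. Both $A$ and $B^{\top}$ are supported on the 1-entries of a submatrix of $G$, so they have no $k$-grid minor.

For the second statement, take an $n\times n$ matrix with no $k$-grid minor and $t>\lambda n$ non-zero entries. Any assignment of values to these $t$ positions gives a matrix of grid rank less than $k$. There are finitely many unlabeled circuits with fewer than $t$ wires and no isolated inner node. For each of them, the $t$ entries it computes are polynomials in fewer than $t$ labels, and so satisfy a non-trivial polynomial equation. Over an infinite field, some assignment satisfies none of these equations.
\end{proof}

The circuit lower bound is not confined to small matrices. A block-diagonal sum of copies of $G$ has no $(k+2)$-grid minor. Indeed, the top-right and bottom-left cells of such a minor would have their non-zero entries in the same copy, and that copy would contain all the inner parts. Hence $2^{\Omega(k)}n$ wires are needed for arbitrarily large $n$.

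\section{Efficient multiplication without an order}\label{sec:unordered}

We first check that bounded grid rank implies bounded flat complexity.

\begin{lemma}\label{lem:flat}
If $\gr(M)<k$, then $M$ has flat complexity at most $d=\lfloor\alpha\rfloor+1$.
\end{lemma}

\begin{proof}
Cut the rows of $M[R,T]$, from top to bottom, into maximal intervals of rank at most $d$. All but the last have rank exactly $d$. Suppose that there are more than $|T|$ intervals. The first $|T|$ of them, with the single columns of $T$, form a division of a submatrix with no red cell. Its residual ranks sum to $d|T|>\alpha|T|$, contradicting Theorem~\ref{thm:density}. The same argument applies to $M^{\top}$.
\end{proof}

From now on, $M$ is an $m\times n$ matrix of flat complexity at most $d$, where $d\ge2$ and $n\le m$. Implicit constants depend on $d$, and $m$ is large in terms of $d$. We write $\rk_T(X)$ for $\rk M[X,T]$, and call a set $X$ of rows \emph{$T$-flat} if $\rk_T(X)\le d$. If $\cP$ is a family of disjoint sets, $\cP(x)$ is its member containing $x$.

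\begin{observation}\label{obs:cover}
If $\rk_T(X)\le t$ and $t\ge1$, then $X$ can be partitioned into at most $dt$ sets that are $T$-flat.
\end{observation}

\begin{proof}
This is clear if $\rk_T(X)=0$. Otherwise, apply the definition of flat complexity to a column basis $T'\subseteq T$ of $M[X,T]$. Every subset of $X$ has the same rank on $T'$ as on $T$.
\end{proof}

\paragraph{Overview.}
The algorithm of~\cite{BDPST} repeatedly eliminates a constant fraction of the rows, each of which is almost equal to another row. Such rows exist by Haussler's packing lemma~\cite{Haussler}. We keep this outline, but look for tuples of $d+1$ rows having a non-trivial linear combination with only $O(1)$ non-zero entries.

There are too many tuples to try them all. We will instead partition the rows into $T$-flat sets for a random $T$, and draw the tuples inside the parts. A row can lie in several low-dimensional subspaces, so there is no canonical partition, and a careless one could separate all the useful tuples. We show that greedy partitions avoid this, and then compute a partition with the same guarantee in quadratic time.

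\subsection{Faithful partitions}

Fix a set $T$ of columns. Let $\cP$ be a partition of $S\subseteq R$, and let $\Delta\ge1$. Given a family $\cI$ of disjoint $T$-flat subsets of $S$, a row $x\in\bigcup\cI$ is \emph{stranded} if
\[|\cI(x)\cap\cP(x)|<|\cI(x)|/\Delta.\]
We call $\cP$ \emph{$(e,\Delta)$-faithful} if, for every such $\cI$, at most $e$ rows are stranded.

\begin{observation}\label{obs:compose}
Let $\cP$ be $(e,\Delta)$-faithful. Replacing each $P\in\cP$ with an $(e_P,\Delta')$-faithful partition of $P$ gives an $(e+\sum_Pe_P,\Delta\Delta')$-faithful partition.
\end{observation}

\begin{proof}
Apply the first hypothesis to $\cI$, and the second to the families $\{I\cap P:I\in\cI\}$.
\end{proof}

Let $Q\subseteq T$. A partition $S_1,S_2,\dots$ of $S$ into $Q$-flat sets is \emph{$Q$-greedy} if, for every $j$, every $Q$-flat subset of $S_j\cup S_{j+1}\cup\cdots$ has size at most $2|S_j|$.

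The following lemma is the key step. If a greedy partition cut many flat sets into small pieces, then a few random parts would span many rows. By Observation~\ref{obs:cover}, those rows would contain a flat set larger than the greedy choice. A similar sampling argument is used for locally decodable codes~\cite{KT}.

\begin{lemma}\label{lem:greedy}
For every $\Delta\ge1$, every $Q$-greedy partition of $S$ is $(18d^2|S|/\sqrt\Delta,\Delta)$-faithful.
\end{lemma}

\begin{proof}
In this proof, rows are restricted to $Q$. Let $\cI$ be a family of disjoint $T$-flat subsets of $S$; they are also $Q$-flat. Select each part $S_j$ independently with probability $p=\Delta^{-1/2}$.

The \emph{pieces} of $I\in\cI$ are the non-empty sets $I\cap S_j$, ordered by $j$. A piece is selected when its part is. It is \emph{redundant} if $I$ has at least one earlier selected piece, and it lies in the span of these earlier selected pieces.

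At most $d+1$ pieces of $I$ are both selected and non-redundant, since each of them but the first increases the dimension of that span. Whether a piece is redundant depends only on the earlier selections. So $I$ has, in expectation, at most $(d+1)/p$ non-redundant pieces. The expected number of stranded rows in non-redundant pieces is thus at most $(d+1)|S|/(p\Delta)$.

Let $J$ be the union of all the redundant pieces. For $a\ge0$, let $J_a$ consist of the rows of $J$ lying in parts $S_j$ with $2^a\le|S_j|<2^{a+1}$. Let $N_a$ be the number of selected parts of size at least $2^{a-1}$. By greediness, $|S_i|\ge|S_j|/2$ whenever $i<j$. Hence $J_a$ lies in the span of the parts counted by $N_a$, and is empty if $N_a=0$.

By Observation~\ref{obs:cover}, $J_a$ splits into at most $d^2N_a$ sets that are $Q$-flat. Each has fewer than $2^{a+2}$ rows, by greediness applied to the first part that meets $J_a$. Therefore
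\[\E|J|\le d^2p\sum_j\ \sum_{a\,:\,2^{a-1}\le|S_j|}2^{a+2}\le16d^2p|S|.\]
The number of stranded rows does not depend on the selection. It is thus at most $(16d^2+d+1)|S|/\sqrt\Delta$.
\end{proof}

\subsection{Computing a faithful partition}

A greedy partition is affordable only when there are few columns or few rows. We reduce to these two cases in a constant number of rounds. Set
\[c=(d+1)(d+2)+1,\qquad\varepsilon=\frac1{c(d+5)},\qquad r=\lceil m^{\varepsilon}\rceil,\qquad g=r^c.\]
Note that $g^{d+5}=O(m)$.

\begin{lemma}\label{lem:split}
There is a randomized algorithm that, given $S\subseteq R$ with $|S|\ge g$, partitions $S$ into sets that are $T$-flat or have size at most $|S|/r$. Outside a failure event of probability $O(m^{-2})$, its expected running time is $O(m|S|)$ and the partition is $(20d^2|S|/\sqrt\Delta,\Delta^2)$-faithful for every $\Delta\ge1$.
\end{lemma}

\begin{proof}
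\textbf{Step 1: choosing a few columns.}
Let $\mathbf x$ be a uniformly random tuple in $S^{d+1}$. For $Q\subseteq T$ and $y\in T$, let $\pi_Q(y)$ be the probability that $\rk_{Q\cup\{y\}}(\mathbf x)>\rk_Q(\mathbf x)$. Set $\delta=r^{-(d+1)}/6$, and start with $Q=\emptyset$.

Estimate every $\pi_Q(y)$ from $O(\delta^{-2}\log m)$ fresh random tuples. If some estimate is at least $2\delta$, add that column to $Q$ and repeat. By Hoeffding's inequality, with probability $1-O(m^{-2})$ all the estimates ever made are within $\delta$ of the truth. Then each new column increases $\E\rk_Q(\mathbf x)$ by at least $\delta$, so $|Q|\le(d+1)/\delta$. At the end,
\begin{equation}\label{eq:stable}
\pi_Q(y)\le3\delta=\tfrac12r^{-(d+1)}\qquad\text{for every }y\in T.
\end{equation}
This step takes time $O(m\delta^{-4}\log m)=O(mg)=O(m|S|)$.

\smallskip\noindent\textbf{Step 2: a $Q$-greedy partition.}
We find the parts by random sampling, as in~\cite{FB}. Let $q=\max(1,|Q|)$, and let $S'$ be the set of rows not yet assigned. A largest $Q$-flat set $H\subseteq S'$ has at least $|S'|/(dq)$ rows.

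Draw $d$ random rows of $S'$, and collect all the rows of $S'$ that lie in their span on $Q$. As long as the current span contains less than half of $H$, the next draw falls in $H$ and outside that span with probability at least $1/(2dq)$. Since $H$ has rank at most $d$, we collect at least half of $H$ with probability at least $(2dq)^{-d}$.

Repeat this $O(q^d\log m)$ times, and make the largest collected set the next part. With probability $1-O(m^{-2})$, the resulting partition is $Q$-greedy, and then it has $O(q\log m)$ parts. This step takes time $O(|S|q^{d+2}\log^2m)=O(|S|g)$.

\smallskip\noindent\textbf{Step 3: fitting the other columns.}
Let $H$ be a part found in Step 2, and let $Q_H\subseteq Q$ be a column basis of $M[H,Q]$, so that $|Q_H|\le d$. For each $y\in T$, we look for a vector $f_y$ such that the equation
\begin{equation}\label{eq:fit}
M[x,y]=M[x,Q_H]\,f_y
\end{equation}
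is violated by at most $|S|/r$ rows $x\in H$.

One \emph{attempt}, in the spirit of~\cite{Clarkson}, maintains a list $P$ of rows, initially empty, and repeats the following. If no $f_y$ satisfies~\eqref{eq:fit} for all $x\in P$, the attempt fails. Otherwise, choose such an $f_y$ by a fixed rule, and list the rows of $H$ that violate~\eqref{eq:fit}. If there are at most $|S|/r$ of them, the attempt succeeds. If not, append one of them, chosen uniformly at random, to $P$.

Each appended row increases $\rk_{Q\cup\{y\}}(P)$. Until the attempt fails, this rank equals $\rk_Q(P)\le d$. So an attempt makes at most $d+1$ draws, and takes time $O(|H|)$.

A given failing list of length $j$ occurs with probability at most $(r/|S|)^j$, and no failing list is a prefix of another. On a failing list, the column $y$ is outside the span of the columns of $Q$. This remains true for each of its $|S|^{d+1-j}$ extensions to a tuple of $S^{d+1}$. Hence an attempt fails with probability at most $r^{d+1}\pi_Q(y)$, which is at most $1/2$ by~\eqref{eq:stable}. We repeat until success. Over all $H$ and $y$, the expected time is $O(m|S|)$.

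\smallskip\noindent\textbf{Step 4: splitting.}
For $x\in H$ and $y\in T$, let $E[x,y]=M[x,y]-M[x,Q_H]f_y$. Group the rows of $H$ according to the position of their first non-zero entry in $E$, with one more group for the zero rows. The latter group is $T$-flat, and every other group has size at most $|S|/r$. We output all these groups.

\smallskip\noindent\textbf{Faithfulness.}
The columns of $E$ are linear combinations of those of $M[H,T]$. So a $T$-flat set $I\subseteq H$ has rank at most $d$ in $E$. Rows with distinct leading positions are independent, and therefore $I$ meets at most $d+1$ groups. The partition of $H$ is thus $((d+1)|H|/\Delta,\Delta)$-faithful. We conclude with Lemma~\ref{lem:greedy} and Observation~\ref{obs:compose}.
\end{proof}

For small sets of rows, we compress the columns with a sparse sketch, of the kind used in fast rank algorithms~\cite{CKL}.

\begin{lemma}\label{lem:small}
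There is a randomized algorithm that, given a non-empty $S\subseteq R$ with $|S|<g$, partitions $S$ into $T$-flat sets in time $O(m|S|)$. The partition is $T$-greedy with probability at least $1-1/g$.
\end{lemma}

\begin{proof}
Start with $g^3$ zero vectors of $\F^S$, called \emph{buckets}. Add each column of $M[S,T]$ to a random bucket. We claim that, with probability at least $1-1/g$, the buckets span the column space of $M[S,T]$.

For the analysis, fix a column basis and add its columns last. Before adding such a column $y$, mark at most $g$ buckets spanning the same space $V$ as all the buckets. If $y$ goes to an unmarked bucket, the new span is $V+\F y$. This fails for some basis column with probability at most $g^2/g^3$, which proves the claim.

When the claim holds, every subset of $S$ has the same rank in the matrix of buckets as on $T$. In that matrix, repeatedly remove a largest set of rows of rank at most $d$, found by trying all $d$-tuples of rows. This takes time $O(g^{d+5})=O(m)$. Finally, test each part for $T$-flatness, and break it into singletons if the test fails.
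\end{proof}

\begin{lemma}\label{lem:cluster}
There are a constant $\Delta=\Delta(d)$ and a randomized $O(m^2)$-time algorithm that, given $T$, partitions $R$ into $T$-flat sets. The partition is $(m/20,\Delta)$-faithful with probability at least $0.99$.
\end{lemma}

\begin{proof}
Start from $\{R\}$. In each round, apply Lemma~\ref{lem:split} to every part that has at least $g$ rows and is not $T$-flat. No such part is left after $L=\lceil1/\varepsilon\rceil$ rounds. Then apply Lemma~\ref{lem:small} to the remaining parts that are not $T$-flat.

There are $O(m)$ calls to Lemma~\ref{lem:split}, so with probability $1-o(1)$ none fails. The expected time spent before any failure is $O(m^2)$, as the parts treated in one round are disjoint. If the time exceeds a large constant times $m^2$, we stop and output the partition into singletons. By Markov's inequality, this happens with probability at most $0.005+o(1)$.

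In expectation, at most $m/g$ rows lie in sets for which Lemma~\ref{lem:small} does not return a greedy partition. So with probability $1-o(1)$ there are at most $m/40$ such rows. Any partition of a set $S$ is $(|S|,1)$-faithful. By Observation~\ref{obs:compose} and Lemmas~\ref{lem:greedy} and~\ref{lem:split}, the output is then
\[\Bigl(\frac{20d^2(L+1)m}{\sqrt{\Delta_0}}+\frac m{40},\ \Delta_0^{2L+1}\Bigr)\text{-faithful}\]
for every $\Delta_0\ge1$. Take $\Delta_0=(800d^2(L+1))^2$ and $\Delta=\Delta_0^{2L+1}$.
\end{proof}

\subsection{Eliminating a constant fraction of the rows}

\begin{lemma}\label{lem:eliminate}
There are constants $\kappa>0$ and $D$, depending only on $d$, such that the following can be found in expected time $O(m^2)$: at least $\kappa m/4$ disjoint sets of $d+1$ rows, and for each a non-trivial linear combination of its rows with at most $D$ non-zero entries.
\end{lemma}

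\begin{proof}
With $\Delta$ as in Lemma~\ref{lem:cluster}, set
\[\gamma=\frac1{80d^2\Delta},\qquad\beta=\frac{2d}{\gamma},\qquad\theta=\frac1{20d\beta\Delta},\qquad\kappa=\frac{(\gamma/2)^d}{20(d+1)}.\]
Choose an integer $\ell$ with $(1-\theta^{d+1})^{\ell}\le\kappa/2$, and let $D=\ell(d+1)$.

\smallskip\noindent\textbf{Algorithm.}
Put each column in $T_1$ independently with probability $\theta$. Let $\cP_1$ be the partition given by Lemma~\ref{lem:cluster} for $T_1$. Shuffle each part at random and cut it into \emph{tuples} of $d+1$ rows, ignoring the remainder.

For each tuple $X$, try $\ell$ times in succession to remove $d+1$ linearly independent columns from $M[X,C]$. If this gets stuck, call $X$ \emph{light}. In that case the remaining columns have rank at most $d$, and we compute a non-trivial combination of the rows of $X$ that vanishes on them. It has at most $D$ non-zero entries. All this takes time $O(m^2)$.

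\smallskip\noindent\textbf{Correctness.}
For the analysis only, let $(T_2,\cP_2)$ be an independent copy of $(T_1,\cP_1)$. We show that many tuples are $T_2$-flat, although they were chosen without looking at $T_2$.

Let $Y=\{x\in R:|\cP_1(x)|\le|\cP_2(x)|\}$. By symmetry, $\E|Y|\ge m/2$. For $a\ge0$, let
\[Y_a=\{x\in Y:2^a\le|\cP_1(x)|<2^{a+1}\},\]
and let $N_a$ be the total number of parts of size at least $2^a$ in $\cP_1$ and in $\cP_2$. Note that $\sum_a2^{a+1}N_a\le8m$. In both partitions, $Y_a$ is covered by parts of size at least $2^a$. Hence
\[\rk_{T_1\cup T_2}(Y_a)\le\rk_{T_1}(Y_a)+\rk_{T_2}(Y_a)\le dN_a.\]
By Observation~\ref{obs:cover}, $Y_a$ splits into at most $d^2N_a$ sets that are $(T_1\cup T_2)$-flat. Over all $a$, these sets form a partition $\cI$ of $Y$. Call $x\in Y$ \emph{good} if
\[|\cP_1(x)|\ge\beta\qquad\text{and}\qquad|\cI(x)\cap\cP_1(x)|\ge\gamma|\cP_1(x)|.\]

\begin{claim}
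The expected number of good rows is at least $m/10$.
\end{claim}

\noindent\textsc{Proof of the claim:}
Suppose that $\cP_1$ is $(m/20,\Delta)$-faithful for $T_1$. The number of rows $x\in Y$ with $|\cI(x)|<|\cP_1(x)|/(80d^2)$ is at most
\[\sum_ad^2N_a\cdot\frac{2^{a+1}}{80d^2}\le\frac m{10}.\]
The members of $\cI$ are $T_1$-flat. By faithfulness, all but $m/20$ of the other rows of $Y$ satisfy the second condition.

For the first condition, partition $R$ into at most $d(|T_1|+1)$ sets that are $T_1$-flat. At most $d\beta\Delta(|T_1|+1)$ rows lie in sets of size less than $\beta\Delta$. This quantity has expectation at most $m/20+O(1)\le m/10$. By faithfulness, all but $m/20$ of the other rows satisfy $|\cP_1(x)|\ge\beta$.

The event that $\cP_1$ is not faithful costs at most $m/100$ rows in expectation. We conclude since $\frac12-\frac1{10}-\frac1{20}-\frac1{10}-\frac1{20}-\frac1{100}>\frac1{10}$.\hfill$\Diamond$

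\medskip
Condition on $T_1,T_2,\cP_1,\cP_2$, and let $x$ be good. With probability at least $1/2$, the row $x$ is put in a tuple. Its $d$ companions then form a uniformly random subset of $\cP_1(x)\setminus\{x\}$. Since $\gamma|\cP_1(x)|\ge2d$, they all belong to $\cI(x)$ with probability at least $(\gamma/2)^d$. In that case the tuple is $T_2$-flat. By the claim, the expected number of $T_2$-flat tuples is at least $\kappa m$.

On the other hand, the tuples are independent of $T_2$. A tuple that is not light has $\ell$ disjoint sets of $d+1$ independent columns, and it can be $T_2$-flat only if $T_2$ contains none of these sets. This has probability at most $(1-\theta^{d+1})^{\ell}\le\kappa/2$.

There are at most $m$ tuples, so the expected number of light tuples is at least $\kappa m/2$. With probability at least $\kappa/4$, there are at least $\kappa m/4$ of them. We repeat the algorithm until this happens.
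\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unordered}]
Flat complexity does not increase under transposition or when passing to a submatrix. Let $M$ be the current matrix, initially $A$, transposed if necessary so that $n\le m$. If $m$ is bounded in terms of $d$, use the trivial circuit.

Otherwise, apply Lemma~\ref{lem:eliminate}. From each set that it returns, delete one row with a non-zero coefficient. Let $M'$ be the remaining submatrix. As the sets are disjoint, each deleted row is a combination of $d$ rows of $M'$, up to at most $D$ entries. Hence $M=UM'+E$, where $U$ and $E$ have $O(m)$ non-zero entries. We recurse on $M'$.

Each step adds $O(m)$ wires, takes expected time $O(m^2)$, and multiplies $m+n$ by at most $1-\kappa/8$. Summing the geometric series gives the stated bounds. The output is always correct, since every combination is computed exactly. The last sentence of the theorem follows from Lemma~\ref{lem:flat}.
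\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bits}]
Reduction modulo a prime does not increase the rank of any submatrix. So it increases neither the grid rank nor the flat complexity. The entries of $AB$ have absolute value at most $n4^b$. By Chebyshev's estimate, the product of the primes up to some $x=O(b+\log n)$ exceeds $2n4^b$. Apply Theorem~\ref{thm:ordered} or Theorem~\ref{thm:unordered} modulo each of these primes; their bounds do not depend on the field. Fast modular reduction and Chinese remaindering take $b\log^{O(1)}(nb)$ bit operations per entry.
\end{proof}

\end{document}
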